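\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,fullpage}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\nn}{\mathbf n}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pds}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\title{\textbf{Local limits of $p$-Laplacian evolution problems on graphs:\\ error estimates without regularity assumptions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
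\maketitle

\begin{abstract}
We compare the $p$-Laplacian evolution on a geometric graph, and its nonlocal counterpart, with the parabolic $p$-Laplace equation when the interaction radius $\ep$ is small. First, for every $p\in]1,+\infty[$ and in a smooth bounded domain with Neumann boundary conditions, we bound the $L^2$ distance between the nonlocal and local solutions, for all times, by the modulus of smoothness of the initial datum at scale $\ep$. Nothing is assumed on the solutions. The resulting rate, $\ep^s$ for data with $s\le1$ derivatives, is optimal. We then treat random geometric graphs on $n$ sample points in dimension $d$, and obtain the error $\ep^s+(n\ep^d)^{-1/2}$ as soon as the average degree exceeds a multiple of $\log n$. Euler discretizations in time are included. Finally, on the torus, an exact monotonicity formula extends the nonlocal-to-local estimate to $p=1$ and $p=\infty$, and shows that the total variation flow with $BV$ data is approximated to first order in $L^1$.
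\end{abstract}

\section{Introduction}
\subsection{Problem formulation}

The graphs used to process images and point clouds connect only nearby vertices. The natural limit of a diffusion on such graphs is a partial differential equation, and we wish to know how far the two evolutions are from each other. Except in Section~\ref{sec:end}, we fix $p\in]1,+\infty[$ and make the following assumptions.
\begin{enumerate}[label=(H.\arabic*)]
\item $\Om\subset\R^d$ is bounded, open and connected, with $C^\infty$ boundary, and $\varrho\in C^\infty(\overline\Om)$ is a probability density with $\min\varrho>0$.
\item $J:\R^d\to[0,+\infty[$ is bounded, measurable and radial. It vanishes outside the unit ball, is bounded below by a positive constant on $\{|z|\le r_0\}$ for some $r_0\in]0,1]$, and is normalized by $\frac12\int J(z)|z_1|^pdz=1$.
\end{enumerate}
For scalars and vectors, set $\Psi(a)=|a|^{p-2}a$. For $\ep>0$, let
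\[
K_\ep(x,y)=\ep^{-d}J\Big(\frac{y-x}{\ep}\Big),\qquad Dv(x,y)=\frac{v(y)-v(x)}{\ep}.
\]
Given a probability measure $\mu$ on $\Om$, consider
\begin{equation}\tag{$\mathcal P^\mu_\ep$}\label{Pmu}
\begin{cases}
\displaystyle v_t(x,t)=\Delta^\mu_\ep v(x,t):=\frac1\ep\int_\Om K_\ep(x,y)\Psi\big(Dv(x,y,t)\big)\,d\mu(y),\\
v(\cdot,0)=g .
\end{cases}
\end{equation}
When $\mu=\varrho\,dx$, which we abbreviate to $\mu=\varrho$, this is the nonlocal $p$-Laplacian problem with homogeneous Neumann conditions. When $\mu$ is the empirical measure of points $x_1,\dots,x_n$, it is the $p$-Laplacian evolution on the graph with weights $K_\ep(x_i,x_j)$. The local problem is
\begin{equation}\tag{$\mathcal P$}\label{P}
\begin{cases}
\varrho\,u_t=\dv\big(\varrho^2|\nabla u|^{p-2}\nabla u\big)&\text{in }\Om\times]0,+\infty[,\\
\partial_\nn u=0&\text{on }\partial\Om\times]0,+\infty[,\\
u(\cdot,0)=g .
\end{cases}
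\end{equation}
These are the gradient flows, in $L^2(\mu)$ and $L^2(\varrho)$ respectively, of
\[
F^\mu_\ep(v)=\frac1{2p}\int_{\Om^2}K_\ep|Dv|^p\,d\mu\,d\mu,\qquad F(u)=\frac1p\int_\Om\varrho^2|\nabla u|^p\,dx,
\]
and solutions are understood in this sense.

Two obstacles stand in the way of an error estimate. For $p\ne2$, solutions of \eqref{P} need not be $C^2$, however smooth $g$ is, so Taylor expansions are unavailable. Moreover, a point within distance $\ep$ of $\partial\Om$ has lost a fixed fraction of its neighbours, so the nonlocal flux is wrong by a quantity of order one in the whole boundary layer.

\subsection{Contributions}

Our first result (Theorem~\ref{th:main}) is that the solution $u_\ep$ of $(\mathcal P^\varrho_\ep)$ satisfies, for every $g\in L^2(\Om)$,
\begin{equation}\label{intro1}
\sup_{t\ge0}\norm{u_\ep(t)-u(t)}_{L^2(\Om)}\le C\,\omega(g,\ep)_2 ,
\end{equation}
where $\omega(g,\cdot)_2$ is the $L^2$ modulus of smoothness. The error is thus $O(\ep)$ for $g\in H^1$ and $O(\ep^{1/2})$ for $g\in BV\cap L^\infty$. It is $O(\ep^s)$ on the Lipschitz space $\Lip(s,L^2)$, and this cannot be improved (Proposition~\ref{pr:opt}). Estimating the size of the boundary defect only gives $\ep^{1/2}$. We reach first order by showing that, up to a divergence-free field, the defect is the effect of displacing the boundary by $O(\ep)$.

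Secondly, we consider the graph built on $n$ independent samples of $\varrho$. If $n\ep^d\ge C\log n$, which is the connectivity threshold up to the constant, the root mean square of the uniform-in-time error is at most
\begin{equation}\label{intro2}
C\big(\ep^s+(n\ep^d)^{-1/2}\big)
\end{equation}
for bounded data in $\Lip(s,L^2)$ (Theorem~\ref{th:graph}). The best choice of $\ep$ gives $n^{-s/(d+2s)}$. The exponents do not depend on $p$.

Thirdly, on the torus, we prove \eqref{intro1} for all $p\in[1,+\infty]$ with a constant that depends only on $d$. For the total variation flow we prove it in every $L^q$, $1\le q<\infty$ (Theorem~\ref{th:end}). This part rests on a different idea: a suitably averaged distance between the local and the nonlocal solution is exactly nonincreasing in time.

We do not claim that the second term in \eqref{intro2} is optimal. We also leave open the cases $p=1$ and $p=\infty$ in a domain with boundary.

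\subsection{Relation to prior work}

Hafiene, Fadili and Elmoataz \cite{HFE} proved error estimates between the $p$-Laplacian evolution on a convergent graph sequence and the nonlocal problem whose kernel is the limiting graphon. Random and sparse graphs were treated in \cite{HFCE,EFE}. In these works the kernel is fixed, and the limit remains nonlocal. For $\varrho$ constant and radially nonincreasing $J$, the convergence $u_\ep\to u$ is due to Andreu, Maz\'on, Rossi and Toledo \cite{AMRT}. Their proof uses compactness and gives no rate. For $p=2$, rates for regular solutions can be found in \cite{CERW,AH}.

The closest work is that of Weihs, Fadili and Thorpe \cite{WFT}, who obtain rates from a discrete flow to a local $p$-Laplacian problem. Their setting allows a fidelity term with a general linear operator, which we do not consider. On the other hand, they need $p\ge3$ and regularity assumptions on the solutions. Their discretization errors carry large negative powers of $\ep$, and their random graphs are sparsified grids rather than point clouds. Convergence of related finite difference schemes in $\R^d$ is proved in \cite{dTL}.

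On point clouds, the variational $p$-Laplacian has mainly been studied by $\Gamma$-convergence \cite{GS,ST}; see \cite{MvG} for the passage to gradient flows. These results are qualitative. The linear case $p=2$ has a rich quantitative theory \cite{CGT,GLV}, which reaches the percolation threshold in \cite{AV}. Our random estimates share with \cite{GLV} the idea of measuring the residual in a weak norm. We know of no earlier rate for the evolution on point clouds when $p\neq2$, nor of one for the nonlocal Neumann problem with $p\ne2$ that is free of assumptions on the solution.

We borrow several tools. Quasi-norms come from finite element analysis \cite{BL,DE}, where they give first-order estimates for conforming methods \cite{DER}. Absorbing a flux defect by a skew-symmetric matrix field is classical in homogenization \cite{JKO}. Section~\ref{sec:time} uses the argument of \cite{NSV}. The averaged distance of Section~\ref{sec:end} goes back to Kuznetsov \cite{Ku}, and a mollifier adapted to the graph energy was used for $p=2$ in \cite{BIK}. Existing estimates for total variation discretizations are in $L^2$; see \cite{WL,BK}, and \cite{BNS} for an energy-diminishing interpolation on Cartesian grids.

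\subsection{Paper organization}

Section~\ref{sec:pre} gathers the tools, and Section~\ref{sec:ex} the properties of the solutions. Estimate \eqref{intro1} and its optimality are proved in Section~\ref{sec:cont}. Section~\ref{sec:time} deals with time discretization, Section~\ref{sec:graph} with random geometric graphs, and Section~\ref{sec:end} with the limit cases. Two proofs are deferred to the appendices.

\paragraph{Notations}
We write $\norm\cdot_q$ for the norm of $L^q(\Om)$, $\pds\cdot\cdot_\mu$ and $\norm\cdot_\mu$ for the product and norm of $L^2(\mu)$, and $\fint$ for an average. Near $\partial\Om$, $\nn=-\nabla\dist(\cdot,\partial\Om)$ extends the outer normal. The symbols $\lesssim$, $\approx$ and $O(\cdot)$ hide constants that depend only on $p,\Om,\varrho,J$, and on $s$ when it appears. We always take $\ep\le\ep_0$, with $\ep_0>0$ small in terms of $\Om$ and $r_0$.

\section{Prerequisites}\label{sec:pre}
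\subsection{Lipschitz spaces and quasi-norms}

The modulus of smoothness of $g\in L^q(\Om)$ is
\[
\omega(g,r)_q=\sup_{|y|\le r}\Big(\int_{x,\,x+y\in\Om}|g(x+y)-g(x)|^qdx\Big)^{1/q}.
\]
For $s\in]0,1]$, the space $\Lip(s,L^2)$ is defined by the seminorm $|g|_s=\sup_{r>0}r^{-s}\omega(g,r)_2$. Recall that $\omega(g,r)_2\lesssim r\norm{\nabla g}_2$, and that $BV\cap L^\infty\subset\Lip(1/2,L^2)$.

Set $V(a)=|a|^{(p-2)/2}a$ and, for $m,t\ge0$,
\[
\psi_m(t)=(m+t)^{p-2}t,\qquad\varphi_m(t)=t\,\psi_m(t).
\]

\begin{lem}\label{lem:N}
The following hold uniformly in $m\ge0$.
\begin{enumerate}[label=(\roman*)]
\item For scalars or vectors $a,b$, one has $|\Psi(a)-\Psi(b)|\lesssim\psi_{|a|}(|a-b|)$ and
\[
(\Psi(a)-\Psi(b))\cdot(a-b)\approx|V(a)-V(b)|^2\approx\varphi_{|a|}(|a-b|).
\]
\item $\psi_m$ is increasing and $\psi_m(2t)\lesssim\psi_m(t)$. For each $\kappa>0$, $\psi_m(t)t'\le\kappa\varphi_m(t')+C_\kappa\varphi_m(t)$.
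\item If $w\ge0$ and $\fint\varphi_m(w)\le\varphi_m(\lambda)$, then $\fint w\le2\lambda$ and $\fint\psi_m(w)\le2\psi_m(\lambda)$. In particular, $\varphi_m(\fint w)\lesssim\fint\varphi_m(w)$.
\item If $\xi\in\R^d$ and $|r(z)|\le\lambda$, then $\int_{|z|\le1}|\Psi(\xi\cdot z+r(z))-\Psi(\xi\cdot z)|\,dz\lesssim\psi_{|\xi|}(\lambda)$.
\end{enumerate}
\end{lem}
\begin{proof}
Claim (i) is classical; see \cite[Lemma~3]{DE}. The quotient $t\psi_m'/\psi_m$ lies between $1$ and $p-1$. This gives (ii), the last inequality by separating the cases $t'\ge Mt$ and $t'<Mt$ with $M$ large. For (iii), average the inequalities $w\le\lambda+\varphi_m(w)/\psi_m(\lambda)$ and $\psi_m(w)\le\psi_m(\lambda)+\varphi_m(w)/\lambda$. In (iv), take $\xi$ along the first axis. The integrand is $\lesssim(|\xi||z_1|+\lambda)^{p-2}\lambda\le\max(1,|z_1|^{p-2})\psi_{|\xi|}(\lambda)$, which is integrable since $p>1$.
\end{proof}

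\subsection{A smoothing operator}\label{sec:S}

Let $\delta=r_0\ep/100$ and let $\{y_\al\}$ be a maximal $\delta$-separated subset of $\Om$. Define
\[
B_\al=\Om\cap B(y_\al,2\delta),\qquad U_\al=\Om\cap B(y_\al,4\ep).
\]
These families have bounded overlap. For $x\in\Om$ and $r\approx\ep$, the set $\Om\cap B(x,r)$ is star-shaped with respect to a ball of radius $\approx\ep$. It is therefore connected, and the Poincar\'e inequality holds on it with constant $O(\ep)$.

By normalizing bump functions, we get a smooth partition of unity $\{\theta_\al\}$ on the $\delta/2$-neighbourhood $\Om'$ of $\Om$. We choose it so that $\theta_\al\geq0$ vanishes outside $B(y_\al,2\delta)$, $\theta_\al\gtrsim1$ on $\Om\cap B(y_\al,\delta)$, and $|\nabla\theta_\al|\lesssim1/\ep$. Let $P_\al$ be the orthogonal projection of $L^2(\Om,\theta_\al\varrho\,dx)$ onto affine functions, and set
\[
Sw=S_\ep w=\sum_\al\theta_\al P_\al w .
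\]
Then $S$ fixes affine functions and is symmetric on $L^2(\varrho)$. Expanding $P_\al$ in an orthonormal basis gives $Sw(x)=\pds{S(x,\cdot)}{w}_\varrho$ for a smooth symmetric kernel. This kernel vanishes for $|x-y|\ge4\delta$ and satisfies $|S(x,y)|+\ep|\nabla S(x,y)|\lesssim\ep^{-d}$. Hence
\begin{equation}\label{S1}
|Sw(x)|+\ep|\nabla Sw(x)|\lesssim\fint_{\Om\cap B(x,4\delta)}|w| .
\end{equation}
Applying this to $g-g(x)$, we get
\begin{equation}\label{S2}
\norm{g-Sg}_2+\ep\norm{\nabla Sg}_2\lesssim\omega(g,\ep)_2 .
\end{equation}

\section{Existence, uniqueness and regularity of solutions}\label{sec:ex}

Both energies are convex, lower semicontinuous and densely defined. By \cite[Ch.~III]{Br}, problems \eqref{Pmu} and \eqref{P} have unique solutions for square integrable data. The solutions are the limits of the backward Euler iterates. The flows and the resolvents are $L^2$ contractions and satisfy the maximum principle \cite{BC}. If $F(g)<\infty$, then $u\in W^{1,2}_{\rm loc}([0,+\infty[;L^2)$, the function $\norm{u_t}_\varrho$ is nonincreasing, and for every $w$
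\begin{equation}\label{flow}
\frac{d}{dt}F(u)=-\norm{u_t}_\varrho^2,\qquad\frac12\frac d{dt}\norm u_\varrho^2=-pF(u),\qquad\frac12\frac d{dt}\norm{u-w}_\varrho^2\le F(w)-F(u).
\end{equation}
Multiplying $g$ by a positive number multiplies the solutions by that number, up to a change of time scale which is the same for both problems.

Call $w\in W^{1,p}\cap L^2$ \emph{admissible} if $V(\nabla w)\in H^1(\Om;\R^d)$, if $V(\nabla w)\cdot\nn=0$ on $\partial\Om$, and if there is $\Delta_pw\in L^2$ such that
\begin{equation}\label{weak}
\pds{\Delta_pw}{\eta}_\varrho=-\int_\Om\varrho^2\Psi(\nabla w)\cdot\nabla\eta\qquad\text{for all }\eta\in W^{1,p}\cap L^2 .
\end{equation}
The next statement contains all the regularity that we use. Its proof, by a standard integration by parts, is in Appendix~\ref{app:reg}.

\begin{theo}\label{th:reg}
Let $g\in C^\infty(\overline\Om)$. For a.e.\ $t$, the solution $u(t)$ of \eqref{P} is admissible and $u_t=\Delta_pu$. Moreover,
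\[
\sup_{t\ge0}\norm{\nabla u(t)}_2^2+\int_0^\infty\norm{V(\nabla u)}_{H^1}^2\,dt\lesssim\norm{\nabla g}_2^2 .
\]
The backward Euler iterates $u^h$, $h\ge1$, with arbitrary steps $\tau_h$ are admissible. They obey the same bound, with $\sum_h\tau_h\norm{V(\nabla u^h)}_{H^1}^2$ in place of the integral.
\end{theo}

For random graphs we also need that trajectories have finite length.

\begin{lem}\label{lem:length}
Let $\norm g_\infty+|g|_s\le1$, and let $u$ solve \eqref{P} with datum $S_\ep g$. Then $\int_0^\infty\norm{u_t}_2\,dt\lesssim1$.
\end{lem}
\begin{proof}
For $r\le\ep_0$, let $w=S_{\max(r,\ep)}g$. By \eqref{S1} and \eqref{S2}, $\norm{u(0)-w}_2\lesssim r^s$ and $F(w)\lesssim r^{-p}$. By \eqref{flow},
\[
\frac{t^2}2\norm{u_t(t)}_\varrho^2+tF(u(t))\le\int_0^tF(u)\,dt'\le tF(w)+\frac12\norm{u(0)-w}_\varrho^2\lesssim tr^{-p}+r^{2s}.
\]
Taking $r=\ep_0t^{1/(2p)}$ for $t\le1$ gives $\int_0^1\norm{u_t}_2\,dt\lesssim1$ and $F(u(1))\lesssim1$.

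Let $c$ be the $\varrho$-mean of $u$ and $\vartheta=1/\max(2,p)$. Since $u$ is bounded, the Poincar\'e inequality gives $\norm{u-c}_2\lesssim F(u)^\vartheta$. Hence $pF(u)=-\pds{u_t}{u-c}_\varrho\lesssim\norm{u_t}_2F(u)^\vartheta$. As long as $F(u)>0$, this yields $\norm{u_t}_2\lesssim-\frac d{dt}F(u)^\vartheta$, which we integrate over $[1,+\infty[$.
\end{proof}

\section{Consistency of the time-continuous problem}\label{sec:cont}

\begin{theo}\label{th:main}
Suppose that $p\in]1,+\infty[$ and that (H.1)--(H.2) hold. Let $g\in L^2(\Om)$, and let $u$ and $u_\ep$ solve \eqref{P} and $(\mathcal P^\varrho_\ep)$. Then, for $\ep\le\ep_0$,
\[
\sup_{t\ge0}\norm{u_\ep(t)-u(t)}_2\le C\,\omega(g,\ep)_2 ,
\]
where $C$ depends only on $p,\Om,\varrho$ and $J$.
\end{theo}

The proof compares $u_\ep$ with $Su$. Time plays no role in the next three subsections. There, $u$ denotes a fixed admissible function, and
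\[
\tilde u=Su,\qquad V=V(\nabla u),\qquad\sigma=\varrho^2\Psi(\nabla u).
\]

\subsection{Local slopes and oscillations}

Define $\xi_\al\in\R^d$ by $V(\xi_\al)=\fint_{U_\al}V$. Put $m_\al=|\xi_\al|$, $\varphi_\al=\varphi_{m_\al}$ and $\sigma_\al=\varrho(y_\al)^2\Psi(\xi_\al)$. Call $\al$ a \emph{boundary index} if $\dist(y_\al,\partial\Om)\le2\ep$, and an \emph{interior index} otherwise. Define $\lambda_\al\ge0$ by
\[
\varphi_\al(\lambda_\al)=\fint_{U_\al}\varphi_\al(|\nabla u-\xi_\al|)+\varphi_\al(\ep m_\al)+\varphi_\al(|\xi_\al\cdot\nn(y_\al)|),
\]
where the last term is present only for boundary indices. Finally, let
\[
\pi_\al=\psi_{m_\al}(\lambda_\al),\qquad\Theta=\sum_\al\ep^d\varphi_\al(\lambda_\al).
\]
The number $\lambda_\al$ is the local error on gradients, and $\pi_\al$ is the corresponding error on fluxes.

\begin{lem}\label{lem:loc}
One has $\Theta\lesssim\ep^2\norm V_{H^1}^2$ and $\sum_\al\ep^dm_\al^p\lesssim\norm V_2^2$. Moreover,
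\begin{gather}
D\tilde u(x,y)=\xi_\al\cdot\frac{y-x}\ep+O(\lambda_\al)\qquad\text{for }x,y\in\Om\cap B(y_\al,3\ep),\label{loc1}\\
\ep(m_\al+\lambda_\al)^{p-1}+\fint_{U_\al}|\sigma-\sigma_\al|\lesssim\pi_\al,\label{loc2}\\
|\xi_\al\cdot\nn|\lesssim\lambda_\al\quad\text{and}\quad|\sigma_\al\cdot\nn|\lesssim\pi_\al\qquad\text{on $\overline{U_\al}$, for a boundary index $\al$.}\label{loc3}
\end{gather}
\end{lem}
\begin{proof}
Jensen's inequality gives $m_\al^p\le\fint_{U_\al}|V|^2$. We claim that each term defining $\varphi_\al(\lambda_\al)$ is $\lesssim\ep^2\fint_{U_\al}(|\nabla V|^2+|V|^2)$. For the first, use Lemma~\ref{lem:N}(i) and the Poincar\'e inequality. The second is $\approx\ep^2m_\al^p$. The third is $\approx|V(\xi_\al)\cdot\nn(y_\al)|^2$. Here we use that $\nn=\nn(y_\al)+O(\ep)$ on $U_\al$, and the Poincar\'e inequality for $V\cdot\nn$, which vanishes on $\partial\Om\cap B(y_\al,4\ep)$. Summing over $\al$ proves the first two bounds.

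By Lemma~\ref{lem:N}(iii), $\fint_{U_\al}|\nabla u-\xi_\al|\le2\lambda_\al$ and $\fint_{U_\al}|\Psi(\nabla u)-\Psi(\xi_\al)|\lesssim\pi_\al$. So $u$ is within $O(\ep\lambda_\al)$, on average over $U_\al$, of an affine function of slope $\xi_\al$. As $S$ fixes that function, \eqref{S1} gives \eqref{loc1}.

The inequality $\lambda_\al\ge\ep m_\al$ bounds the first term in \eqref{loc2}. It also accounts for the variation of $\varrho$ in the second. Finally, $|\xi_\al\cdot\nn|\lesssim|\xi_\al\cdot\nn(y_\al)|+\ep m_\al\lesssim\lambda_\al$, and $|\sigma_\al\cdot\nn|\approx\psi_{m_\al}(|\xi_\al\cdot\nn|)$.
\end{proof}

\subsection{Coercivity}

Let $\mu$ be a probability measure on $\Om$ such that
\begin{equation}\label{M}
\mu(B(x,\delta))\approx\ep^d\qquad\text{for all }x\in\Om .
\end{equation}
Define
\[
\cE^\mu(v,w)=\frac12\int_{\Om^2}K_\ep\,\Psi(Dv)\,Dw\,d\mu\,d\mu=-\pds{\Delta_\ep^\mu v}{w}_\mu .
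\]
Given a bounded function $v$, let $e=v-\tilde u$ and $\cD=\cE^\mu(v,e)-\cE^\mu(\tilde u,e)\ge0$. Set
\begin{equation}\label{ebar}
e_\al=\fint_{B_\al}e\,d\mu,\qquad\bar e=\sum_\al e_\al\theta_\al,\qquad\gamma_\al=\frac1\ep\max_{|y_\beta-y_\al|<2\ep}|e_\beta-e_\al| .
\end{equation}
The dissipation $\cD$ can degenerate on edges that are nearly orthogonal to $\nabla u$. The next lemma shows that the other edges are enough.

\begin{lem}\label{lem:coer}
Under \eqref{M},
\[
\sum_\al\Big(\ep^d\varphi_\al(\gamma_\al)+\int_{B_\al}\varphi_\al\big(|e-\bar e|/\ep\big)\,d\mu\Big)\lesssim\cD+\Theta .
\]
\end{lem}
\begin{proof}
Fix $\al$. Call a pair $x,y\in\Om\cap B(y_\al,3\ep)$ \emph{good} if $z=(y-x)/\ep$ satisfies $|z|\le r_0$ and $|\xi_\al\cdot z|\ge r_0m_\al/4$. For a good pair, \eqref{loc1} gives $|D\tilde u|+\lambda_\al\approx m_\al+\lambda_\al$. Thus $|D\tilde u|+|De|\approx m_\al+|De|$ whenever $|De|\ge\lambda_\al$. By Lemma~\ref{lem:N}(i), in all cases,
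\begin{equation}\label{good}
\varphi_\al(|De|)\lesssim\big(\Psi(Dv)-\Psi(D\tilde u)\big)De+\varphi_\al(\lambda_\al).
\end{equation}

Let $|y_\beta-y_\al|\le2\ep+\delta$, and let $A=\Om\cap B(y_\beta,4\delta)$. Choose a unit vector $\eta$ with $|\xi_\al\cdot\eta|\ge m_\al/\sqrt2$. If $\dist(y_\beta,\partial\Om)\le\ep$, we also require $\eta\cdot\nn(y_\beta)\le-1/\sqrt2$. The bisector of $-\nn(y_\beta)$ and one of the vectors $\pm\xi_\al$ meets both requirements. The ball $W=B(y_\beta+r_0\ep\eta/2,\delta)$ is contained in $\Om$, and every pair in $A\times W$ is good.

On $A\times W$ we have $K_\ep\gtrsim\ep^{-d}$, and $\mu(A)\approx\mu(W)\approx\ep^d$. Let $e_W$ be the $\mu$-mean of $e$ on $W$, and let $\cD_\al$ be the part of $\cD$ coming from $U_\al\times U_\al$. Averaging \eqref{good} over $A\times W$ and using Lemma~\ref{lem:N}(iii), we get
\[
\fint_A\varphi_\al\big(|e-e_W|/\ep\big)\,d\mu\lesssim\ep^{-d}\cD_\al+\varphi_\al(\lambda_\al).
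\]
If $|y_{\beta'}-y_\beta|\le2\delta$, then $B_\beta\cup B_{\beta'}\subset A$. So the same right-hand side bounds $\varphi_\al(|e_\beta-e_{\beta'}|/\ep)$ and $\fint_{B_\beta}\varphi_\al(|e-e_\beta|/\ep)\,d\mu$.

The set $\Om\cap B(y_\al,2\ep)$ is connected and is covered by boundedly many balls $B(y_\beta,\delta)$. Every index in the definition of $\gamma_\al$ is therefore joined to $\al$ by boundedly many steps of the above kind. This bounds $\varphi_\al(\gamma_\al)$. Since $|e-\bar e|\le|e-e_\al|+\ep\gamma_\al$ on $B_\al$, summing over $\al$ finishes the proof.
\end{proof}

\subsection{The residual and the boundary layer}

\begin{lem}\label{lem:res}
Let $R=\Delta^\varrho_\ep\tilde u-S\Delta_pu$.
\begin{enumerate}[label=(\roman*)]
\item $\ep|R|\lesssim\pi_\al$ everywhere on $B_\al$.
\item For any numbers $e_\al$, with $\bar e$ and $\gamma_\al$ as in \eqref{ebar}, $|\pds R{\bar e}_\varrho|\lesssim\sum_\al\ep^d\pi_\al\gamma_\al$.
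\end{enumerate}
\end{lem}
\begin{proof}
Write $\ell(x)=\dist(x,\partial\Om)/\ep$. We use the following fact. If $x\in\Om$, $\ell(x)\le3$ and $|r|\le1$, then the conditions
\begin{equation}\label{flat}
x+r\ep z\in\Om\qquad\text{and}\qquad rz\cdot\nn(x)<\ell(x)
\end{equation}
agree for all $z$ in the unit ball outside a set of measure $O(\ep)$. Indeed, they can differ only when $|rz\cdot\nn(x)-\ell(x)|\lesssim\ep r^2$. For a boundary index $\al$ and $x\in B_\al$, let $\xi'$ be the component of $\xi_\al$ orthogonal to $\nn(x)$. By \eqref{loc3}, $|\xi_\al-\xi'|\lesssim\lambda_\al$.

\emph{Step 1: proof of (i).} Let $\eta$ be smooth and vanish outside $B(y_\al,\ep)$. Write $\sigma=(\sigma-\sigma_\al)+\sigma_\al$ in \eqref{weak}, and integrate the constant part by parts. By \eqref{loc2} and \eqref{loc3},
\begin{equation}\label{test}
|\pds{\Delta_pu}\eta_\varrho|\lesssim\ep^{d-1}\pi_\al\big(\norm\eta_\infty+\ep\norm{\nabla\eta}_\infty\big).
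\end{equation}
The choice $\eta=S(x,\cdot)$ gives $\ep|S\Delta_pu(x)|\lesssim\pi_\al$ for $x\in B_\al$. Next,
\[
\ep\Delta_\ep^\varrho\tilde u(x)=\int_{x+\ep z\in\Om}J(z)\Psi\big(D\tilde u(x,x+\ep z)\big)\varrho(x+\ep z)\,dz .
\]
By \eqref{loc1}, \eqref{loc2} and Lemma~\ref{lem:N}(iv), replacing $D\tilde u$ by $\xi_\al\cdot z$ and $\varrho$ by $\varrho(y_\al)$ costs $O(\pi_\al)$. For an interior index, the resulting integral vanishes by oddness. For a boundary index, we replace, at the same cost, $\xi_\al$ by $\xi'$ and the domain by the half-space in \eqref{flat}. The integral then vanishes, by reflection in the hyperplane orthogonal to $\xi'$.

\emph{Step 2: the nonlocal flux.} A segment of length at most $\ep$ with endpoints in $\Om$ stays within distance $O(\ep^2)$ of $\Om$, and hence in $\Om'$. Writing $D\bar e$ as an integral of $\nabla\bar e$ along such segments gives $\cE^\varrho(\tilde u,\bar e)=\int_{\Om'}Q\cdot\nabla\bar e$, where
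\[
Q(x)=\frac12\int_0^1\!\!\int J(z)\,z\,\Psi\big(D\tilde u(x^-,x^+)\big)\varrho(x^-)\varrho(x^+)\mathbf 1_{\{x^\pm\in\Om\}}\,dz\,dr,
\]
with $x^-=x-r\ep z$ and $x^+=x+(1-r)\ep z$. We claim that
\begin{equation}\label{Q}
Q=(1-b(\ell))\,\sigma_\al+O(\pi_\al)\qquad\text{on }B_\al .
\end{equation}
Here $b=0$ if $d=1$, and otherwise
\[
b(\ell)=1-\frac12\int_0^1\!\!\int J(z)|z_1|^p\,\mathbf 1_{\{-rz_d<\ell,\ (1-r)z_d<\ell\}}\,dz\,dr .
\]
Note that $0\le b\le1$, and that $b(\ell)=0$ for $\ell\ge1$.

To prove \eqref{Q}, make the same replacements as in Step 1. For an interior index, use $\frac12\int J(z)z\Psi(\xi\cdot z)\,dz=\Psi(\xi)$. For a boundary index, we are left with
\[
\frac{\varrho(y_\al)^2}2\int_0^1\!\!\int J(z)\,z\,\Psi(\xi'\cdot z)\,\mathbf 1_{\{-rz\cdot\nn<\ell,\ (1-r)z\cdot\nn<\ell\}}\,dz\,dr .
\]
The same reflection shows that this vector is parallel to $\xi'$. It thus equals $(1-b(\ell))\varrho(y_\al)^2\Psi(\xi')$, and $\Psi(\xi')=\Psi(\xi_\al)+O(\pi_\al)$.

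\emph{Step 3: reduction to the boundary layer.} Put $\Sigma=\sum_\al\ep^d\pi_\al\gamma_\al$. By \eqref{weak} and the symmetry of $S$,
\[
\pds R{\bar e}_\varrho=\int_\Om(\sigma-Q)\cdot\nabla\bar e-\int_{\Om'\setminus\Om}Q\cdot\nabla\bar e-\sum_\al\pds{\Delta_pu}{\theta_\al(S\bar e-\bar e)}_\varrho .
\]
On $\Om'\cap B(y_\al,2\delta)$ we have $|\nabla\bar e|\lesssim\gamma_\al$ and $|Q|\lesssim(m_\al+\lambda_\al)^{p-1}$. The part of this set where $Q\ne0$ outside $\Om$ has measure $O(\ep^{d+1})$. By \eqref{loc2}, the second term is therefore $O(\Sigma)$. Applying \eqref{S1} to $\bar e-e_\al$ gives $|S\bar e-\bar e|+\ep|\nabla(S\bar e-\bar e)|\lesssim\ep\gamma_\al$ on $B_\al$. By \eqref{test}, the third term is $O(\Sigma)$ too.

Let $\tilde\sigma=S\sigma$, componentwise. By \eqref{S1} and \eqref{loc2},
\begin{equation}\label{sig}
|\tilde\sigma-\sigma_\al|+\ep|\nabla\tilde\sigma|+\ep|\tilde\sigma|\lesssim\pi_\al\qquad\text{on }B_\al .
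\end{equation}
Together with \eqref{loc2} and \eqref{Q}, this gives
\begin{equation}\label{layer}
\pds R{\bar e}_\varrho=\int_\Om b(\ell)\,\tilde\sigma\cdot\nabla\bar e+O(\Sigma).
\end{equation}

\emph{Step 4: cancellation in the layer.} Fix a smooth cutoff $\chi$, independent of $\ep$, equal to $1$ near $\partial\Om$ and supported where $\nn$ is smooth. Define
\[
X(x)=-\ep\,\chi(x)\,\nn(x)\int_0^{\ell(x)}b(r)\,dr .
\]
This Lipschitz field vanishes on $\partial\Om$ and satisfies $|X|\lesssim\ep$ and $\nabla X=b(\ell)\,\nn\otimes\nn+O(\ep)$. The matrix $X_j\tilde\sigma_i-X_i\tilde\sigma_j$ is skew-symmetric and vanishes on $\partial\Om$. Hence
\[
0=\sum_{i,j}\int_\Om\partial_j(X_j\tilde\sigma_i-X_i\tilde\sigma_j)\,\partial_i\bar e
=\int_\Om\Big(b(\ell)\tilde\sigma-b(\ell)(\tilde\sigma\cdot\nn)\nn+O\big(\ep|\tilde\sigma|+\ep|\nabla\tilde\sigma|\big)\Big)\cdot\nabla\bar e .
\]
The function $b(\ell)$ vanishes on $B_\al$ for interior indices. So by \eqref{loc3} and \eqref{sig}, all the terms in the bracket after the first are $O(\pi_\al)$ on $B_\al$. The integral in \eqref{layer} is thus $O(\Sigma)$.
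\end{proof}

Combining Lemmas~\ref{lem:res}, \ref{lem:N}(ii) and \ref{lem:coer}, we obtain, under \eqref{M},
\begin{equation}\label{key}
|\pds R{e-\bar e}_\mu|+|\pds R{\bar e}_\varrho|\lesssim\sum_\al\pi_\al\Big(\ep^d\gamma_\al+\int_{B_\al}\frac{|e-\bar e|}\ep\,d\mu\Big),
\end{equation}
and therefore
\begin{equation}\label{key2}
|\pds R{e-\bar e}_\mu|+|\pds R{\bar e}_\varrho|\le\tfrac12\cD+C\Theta .
\end{equation}

\subsection{Proof of Theorem~\ref{th:main} and optimality}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume first that $g\in C^\infty(\overline\Om)$, and let $e=u_\ep-Su$. For a.e.\ $t$, we have $e_t=\Delta_\ep^\varrho u_\ep-\Delta_\ep^\varrho Su+R$. By \eqref{key2} with $\mu=\varrho$ and Lemma~\ref{lem:loc},
\[
\frac12\frac d{dt}\norm e_\varrho^2=-\cD+\pds Re_\varrho\le C\ep^2\norm{V(\nabla u)}_{H^1}^2 .
\]
By \eqref{S2} and Theorem~\ref{th:reg}, $\norm{u(t)-Su(t)}_2\lesssim\ep\norm{\nabla g}_2$ for all $t\ge0$. This bounds $e(0)$ as well. Integrating in time and using Theorem~\ref{th:reg} again, we get $\sup_t\norm{u_\ep(t)-u(t)}_2\lesssim\ep\norm{\nabla g}_2$.

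For $g\in L^2$, apply this to the datum $Sg$. Both flows are contractions, so the error for $g$ is $\lesssim\norm{g-Sg}_2+\ep\norm{\nabla Sg}_2$. We conclude by \eqref{S2}.
\end{proof}

\begin{prop}\label{pr:opt}
For every $s\in]0,1]$ and every small $\ep$, there is a smooth $g$ with $\norm g_\infty+|g|_s\lesssim1$ such that $\sup_t\norm{u_\ep(t)-u(t)}_2\gtrsim\ep^s$.
\end{prop}
\begin{proof}
Let $r=\ep/M$, with $M$ large and fixed below, and let $g(x)=r\sin(x_1/r)$. Then $r^{s-1}g$ has the required norm. By homogeneity, it suffices to show that the error for $g$ is $\gtrsim r$.

Translation by $\pi r$ along the first axis changes $g$ into $-g$. So there is $c_1>0$ such that $\norm{w-g}_1\le c_1r$ implies $\norm{\nabla w}_1\gtrsim1$, and hence $F(w)\gtrsim1$. On the other hand, $\int_0^\infty F(u)\,dt\lesssim r^2$ by \eqref{flow}. Thus $\norm{u(t)-g}_1>c_1r$ at some time $t\lesssim r^2$.

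The maximum principle gives $|\partial_tu_\ep|\lesssim\ep^{-p}r^{p-1}$. At that time, therefore, $\norm{u_\ep(t)-g}_1\lesssim M^{-p}r$. This is less than $c_1r/2$ for $M$ large.
\end{proof}

\section{Consistency of the time-discrete problem}\label{sec:time}

Let $0=t_0<t_1<\cdots$, with steps $\tau_h=t_h-t_{h-1}\le\tau$. The backward and forward Euler schemes for \eqref{Pmu} are
\[
v^h-v^{h-1}=\tau_h\Delta_\ep^\mu v^h\qquad\text{and}\qquad v^h-v^{h-1}=\tau_h\Delta_\ep^\mu v^{h-1},\qquad v^0=g .
\]

\begin{prop}\label{pr:res}
Let $g\in L^2(\Om)$. The backward Euler iterates of \eqref{P} and $(\mathcal P_\ep^\varrho)$, with the same arbitrary steps, satisfy $\sup_h\norm{v^h-u^h}_2\lesssim\omega(g,\ep)_2$. In particular, for every $\tau>0$, this bounds the distance between the minimizers of $F^\varrho_\ep+\frac1{2\tau}\norm{\cdot-g}_\varrho^2$ and $F+\frac1{2\tau}\norm{\cdot-g}_\varrho^2$.
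\end{prop}
\begin{proof}
For smooth $g$, let $e^h=v^h-Su^h$. By \eqref{key2},
\[
\tfrac12\norm{e^h}_\varrho^2-\tfrac12\norm{e^{h-1}}_\varrho^2\le\pds{e^h-e^{h-1}}{e^h}_\varrho\le C\tau_h\ep^2\norm{V(\nabla u^h)}_{H^1}^2 .
\]
We conclude as for Theorem~\ref{th:main}, using the discrete part of Theorem~\ref{th:reg}.
\end{proof}

The next estimate is of a standard type \cite{NSV}. We prove it to show that it is uniform in $\ep$ and $\mu$.

\begin{prop}\label{pr:time}
Let $g$ be bounded and let $v$ solve \eqref{Pmu}. Let $\check v$ be the piecewise linear interpolation in time of the backward Euler iterates. Then $\sup_t\norm{\check v(t)-v(t)}_\mu^2\le2\tau F_\ep^\mu(g)$. The same holds for the forward scheme if $p\ge2$ and
\begin{equation}\label{CFL}
\tau_hL\le1\ \text{ for all }h,\qquad L:=2(p-1)(2\norm g_\infty)^{p-2}\ep^{-p}\sup_x\int_\Om K_\ep(x,y)\,d\mu(y).
\end{equation}
\end{prop}
\begin{proof}
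Write $G=F_\ep^\mu$. On $]t_{h-1},t_h[$ we have $\check v_t=-\nabla G(\bar v)$, where $\bar v=v^h$ for the backward scheme and $\bar v=v^{h-1}$ for the forward one. By convexity,
\[
\frac12\frac d{dt}\norm{\check v-v}_\mu^2\le G(\check v)-G(\bar v)-\pds{\nabla G(\bar v)}{\check v-\bar v}_\mu .
\]
It suffices to bound the right-hand side by $G(v^{h-1})-G(v^h)$. In the backward case, the inner product is nonnegative and $G(\check v)\le G(v^{h-1})$. In the forward case, \eqref{CFL} makes $v^h(x)$ a convex combination of values of $v^{h-1}$. The iterates thus stay in $\{\norm w_\infty\le\norm g_\infty\}$, where the Hessian of $G$ is at most $L$. The right-hand side is then at most $\frac{\tau_h}2\norm{\nabla G(v^{h-1})}_\mu^2\le G(v^{h-1})-G(v^h)$.
\end{proof}

\section{Application to random geometric graphs}\label{sec:graph}

Let $x_1,\dots,x_n$ be independent with density $\varrho$, and let $\mu_n=\frac1n\sum_i\delta_{x_i}$. The number $k=n\ep^d$ is comparable to the average degree. Problem $(\mathcal P^{\mu_n}_\ep)$ reads
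\begin{equation}\tag{$\mathcal P_{n,\ep}$}\label{Pn}
\begin{cases}
\displaystyle\frac{dv_i}{dt}=\frac1{n\ep^{d+p}}\sum_{j=1}^nJ\Big(\frac{x_j-x_i}\ep\Big)|v_j-v_i|^{p-2}(v_j-v_i),\\
v_i(0)=g(x_i),\qquad i=1,\dots,n .
\end{cases}
\end{equation}
Since $u$ may be discontinuous, we compare $v_i$ with the values of $u$ near $x_i$:
\[
\mathrm{err}(v,u)^2=\frac1n\sum_{i=1}^n\fint_{\Om\cap B(x_i,\ep)}|v_i-u(x)|^2\,dx .
\]

\begin{theo}\label{th:graph}
Suppose that $p\in]1,+\infty[$ and that (H.1)--(H.2) hold. Let $s\in]0,1]$ and $g\in L^\infty\cap\Lip(s,L^2)$, and let $u$ and $v$ solve \eqref{P} and \eqref{Pn}. There is $C$, depending only on $p,s,\Om,\varrho,J$, such that, if $n\ge2$, $\ep\le\ep_0$ and $n\ep^d\ge C\log n$, then
\[
\Big(\E\sup_{t\ge0}\mathrm{err}(v(t),u(t))^2\Big)^{1/2}\le C\big(\norm g_\infty+|g|_s\big)\Big(\ep^s+\frac1{\sqrt{n\ep^d}}\Big).
\]
\end{theo}
\begin{proof}
By homogeneity, assume $\norm g_\infty+|g|_s\le1$. Write $\mu=\mu_n$.

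\emph{Step 1: reductions.} Let $\mathcal G$ be the event that \eqref{M} holds, with suitable fixed constants. Apply Chernoff's bound to the balls of radii $\delta/2$ and $2\delta$ centred on a $\delta/2$-net of $\Om$. This gives $\mathbb P(\mathcal G^c)\lesssim\ep^{-d}e^{-ck}\lesssim1/k$ when $k\ge C\log n$. By the maximum principle $\mathrm{err}\le2$, so we may restrict the expectation to $\mathcal G$.

On $\mathcal G$, replacing $g$ by $Sg$ in both problems changes $\mathrm{err}$ by $O(\norm{g-Sg}_\mu+\norm{g-Sg}_2)$, by contraction. The mean square of this quantity is $O(\ep^{2s})$. From now on, both problems start from $Sg$. By \eqref{S2}, \eqref{flow}, Theorem~\ref{th:reg} and Lemmas~\ref{lem:length} and~\ref{lem:loc},
\begin{equation}\label{apriori}
\ep^2\sup_t\norm{\nabla u}_2^2+\int_0^\infty\Theta\,dt\lesssim\ep^{2s},\qquad\int_0^\infty\Big(\sum_\al\ep^dm_\al^p+\norm{u_t}_2\Big)dt\lesssim1 .
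\end{equation}
Let $\tilde u=Su$ and $e=v-\tilde u$. On $\mathcal G$, \eqref{S1} and the Poincar\'e inequality give $\mathrm{err}(v,u)\lesssim\norm e_\mu+\ep\norm{\nabla u}_2$. Also, $\E\norm{e(0)}_\mu^2=\norm{Sg-S^2g}_\varrho^2\lesssim\ep^{2s}$. It remains to control the growth of $\norm e_\mu$.

\emph{Step 2: the error equation.} We have $\frac12\frac d{dt}\norm e_\mu^2+\cD=\pds{\Delta_\ep^\mu\tilde u-\tilde u_t}e_\mu$. Splitting $e=(e-\bar e)+\bar e$, the right-hand side becomes
\[
\pds R{e-\bar e}_\mu+\pds R{\bar e}_\varrho+T_1+T_2+T_3,
\]
where
\[
T_1=\pds{\Delta_\ep^\mu\tilde u-\Delta_\ep^\varrho\tilde u}{e-\bar e}_\mu,\quad T_2=\cE^\varrho(\tilde u,\bar e)-\cE^\mu(\tilde u,\bar e),\quad T_3=\pds{\tilde u_t}{\bar e}_\varrho-\pds{\tilde u_t}{\bar e}_\mu .
\]
The first two terms are controlled by \eqref{key2}. In the other three, we separate the unknown $e$ from sampling errors that involve only the deterministic function $\tilde u$.

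\emph{Step 3: the terms $T_1$ and $T_2$.} Put $M_\al=(m_\al+\lambda_\al)^{p-1}$. By \eqref{loc1}, $|\Psi(D\tilde u(x,y))|\lesssim M_\al$ if $x\in B_\al$ and $|x-y|\le\ep$. For $x\in B_\al$, and for $|y_\beta-y_\al|<2\ep$, define $\zeta_\al(x)$ and $\zeta_{\al\beta}$ by
\begin{align*}
M_\al\zeta_\al(x)&=\int_\Om K_\ep(x,y)\Psi(D\tilde u(x,y))\,d(\mu-\varrho)(y),\\
\ep^dM_\al\zeta_{\al\beta}&=\int_{\Om^2}K_\ep(x,y)\Psi(D\tilde u(x,y))\,\theta_\al(x)\theta_\beta(y)\,d(\mu\otimes\mu-\varrho\otimes\varrho),
\end{align*}
with the value $0$ if $M_\al=0$. Both are $O(1)$ on $\mathcal G$. The integrands vanish on the diagonal.

Given $x_i=x$, the variable $\zeta_\al(x)$ is the error of an empirical mean of a function that is $O(\ep^{-d})$ and is supported in a set of measure $O(\ep^d)$. Its variance is $O(1/k)$ and its bias is $O(1/n)$. Likewise, $\zeta_{\al\beta}$ is the error of a $U$-statistic whose kernel is $O(\ep^{-2d})$ and is supported in $B_\al\times B_\beta$. Its variance is $O(k^{-1}+k^{-2})$ and its bias is $O(1/n)$. Consequently,
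\[
\Xi:=\sum_\al m_\al^p\Big(\int_{B_\al}\zeta_\al^2\,d\mu+\ep^d\sum_\beta\zeta_{\al\beta}^2\Big)\qquad\text{satisfies}\qquad\E\,\Xi\lesssim\frac1k\sum_\al\ep^dm_\al^p .
\]
Since $\ep D\bar e(x,y)=\sum_{\al,\beta}\theta_\al(x)\theta_\beta(y)(e_\beta-e_\al)$, we have
\[
|T_1|+|T_2|\le\sum_\al M_\al\Big(\int_{B_\al}|\zeta_\al|\frac{|e-\bar e|}\ep\,d\mu+\ep^d\gamma_\al\sum_\beta|\zeta_{\al\beta}|\Big).
\]
If $|\zeta|\lesssim1$, then $M_\al|\zeta|\lesssim\pi_\al+\psi_{m_\al}(m_\al|\zeta|)$, as one sees by separating the cases $\lambda_\al\ge m_\al$ and $\lambda_\al<m_\al$. Moreover, $\varphi_\al(m_\al|\zeta|)\lesssim m_\al^p\zeta^2$. Lemmas~\ref{lem:N}(ii) and \ref{lem:coer} now give, on $\mathcal G$,
\[
|T_1|+|T_2|\le\tfrac12\cD+C(\Theta+\Xi).
\]

\emph{Step 4: the term $T_3$ and conclusion.} Let $Y_\al=\int\theta_\al\tilde u_t\,d(\mu-\varrho)$ and $Y^2=\ep^{-d}\sum_\al Y_\al^2$. On $\mathcal G$ we have $\sum_\al\ep^de_\al^2\lesssim\norm e_\mu^2$, and hence $|T_3|=|\sum_\al e_\al Y_\al|\lesssim Y\norm e_\mu$. Since $\E Y_\al^2\lesssim n^{-1}\int_{B_\al}\tilde u_t^2$, we also have $\E Y^2\lesssim k^{-1}\norm{u_t}_2^2$.

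Altogether, $\frac d{dt}\norm e_\mu^2\lesssim\Theta+\Xi+Y\norm e_\mu$ on $\mathcal G$, and so
\[
\sup_{t\ge0}\norm e_\mu^2\lesssim\norm{e(0)}_\mu^2+\int_0^\infty(\Theta+\Xi)\,dt+\Big(\int_0^\infty Y\,dt\Big)^2 .
\]
By \eqref{apriori} and Minkowski's inequality, the expectation of the right-hand side is $O(\ep^{2s}+1/k)$.
\end{proof}

If $g$ is Lipschitz continuous, then $\E F_\ep^{\mu_n}(g)$ is bounded uniformly in $n$ and $\ep$. Proposition~\ref{pr:time} thus gives the fully discrete estimate.

\begin{cor}
In the setting of Theorem~\ref{th:graph}, let $g$ be Lipschitz continuous. Let $\check v$ be obtained from the backward Euler scheme for \eqref{Pn}, or from the forward scheme when $p\ge2$ and \eqref{CFL} holds, with steps at most $\tau$. Then
\[
\E\sup_t\mathrm{err}(\check v(t),u(t))^2\le C_g\Big(\ep^2+\frac1{n\ep^d}+\tau\Big).
\]
For $\ep\approx n^{-1/(d+2)}$ and $\tau\lesssim\ep^2$, the error is $O(n^{-1/(d+2)})$.
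\end{cor}

\section{The limit cases $p=1$ and $p=\infty$}\label{sec:end}

Lemma~\ref{lem:N} degenerates at both ends of the range of $p$. Without a boundary, an exact argument can replace it. In this section, $\Om=\R^d/\mathbb Z^d$, $\varrho=1$, $\ep>0$ is arbitrary, and $\nu$ is any finite measure on the closed unit ball. Let $f(a)=|a|^p/p$ if $1\le p<\infty$. If $p=\infty$, let $f$ equal $0$ on $[-1,1]$ and $+\infty$ elsewhere. With $D_zv(x)=Dv(x,x+\ep z)$, set
\[
F_\ep(v)=\frac12\iint f(D_zv(x))\,dx\,d\nu(z),\qquad F(u)=\frac12\iint f(z\cdot\nabla u(x))\,dx\,d\nu(z).
\]
The second formula is for smooth $u$. We extend $F$ to $L^2$ as the supremum of its values on the Gaussian mollifications of $u$. Both functionals are convex, lower semicontinuous and translation invariant, so convolution with a probability density does not increase them.

For $\nu=J\,dz$ and $1<p<\infty$, these are the previous energies. For $p=1$, $F$ is the total variation. For $p=\infty$, its flow with a source term is the sandpile model of \cite{AEW}. Atomic measures $\nu$ describe lattice graphs.

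\begin{theo}\label{th:end}
Let $p\in[1,+\infty]$, let $g$ be in the $L^2$ closure of the domain of $F$, and let $\phi\in L^2_{\rm loc}([0,+\infty[;L^2)$. Let $u$ and $v$ solve $u_t+\partial F(u)\ni\phi$ and $v_t+\partial F_\ep(v)\ni\phi$ with datum $g$.
\begin{enumerate}[label=(\roman*)]
\item For all $t\ge0$,
\[
\norm{u(t)-v(t)}_2\le C_d\Big(\omega(g,\ep)_2+\int_0^t\omega(\phi(t'),\ep)_2\,dt'\Big).
\]
\item If $p=1$, $\phi=0$ and $g\in L^2\cap L^q$ with $1\le q<\infty$, then $\sup_t\norm{u(t)-v(t)}_q\le C_{d,q}\,\omega(g,\ep)_q$. In particular, the $L^1$ error is $O(\ep)$ for $g\in BV\cap L^2$.
\end{enumerate}
The constants do not depend on $p$ or $\nu$.
\end{theo}

The proof needs a mollifier that contains the uniform measure on every short segment as a convolution factor. It is constructed in Appendix~\ref{app:ker}.

\begin{lem}\label{lem:ker}
For each $q<\infty$, there is a smooth even probability density $\Gamma$ on $\R^d$ with finite $q$-th moment and the following property. For every $|z|\le1$, there is a probability density $N_z$ such that $\Gamma=\int_0^1N_z(\cdot+rz)\,dr$.
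\end{lem}

\begin{proof}[Proof of Theorem~\ref{th:end}]
We rescale $\Gamma$ and $N_z$ to length $\ep$, keeping the same names. For fixed $z$, write $h=\ep z$ and $N=N_z$. Then, for every test function $w$,
\begin{equation}\label{div}
\int\Gamma(y)w(y)\,dy=\int\!\!\int_0^1N(m)\,w(m-rh)\,dr\,dm .
\end{equation}
Define a seminorm on pairs by $[u,v]_q^q=\iint\Gamma(y)|u(x+y)-v(x)|^q\,dx\,dy$, with $q=2$ in case (i). We have $\norm{u-v}_q\le[u,v]_q+[u,u]_q$. Also, $[g,g]_q\le C\omega(g,\ep)_q$, because $\omega(g,|y|)_q\le(1+|y|/\ep)\,\omega(g,\ep)_q$.

By translation invariance and $L^q$ contraction \cite{BC},
\[
[u(t),u(t)]_q\le[g,g]_q+\int_0^t[\phi,\phi]_q\,dt' .
\]
It suffices to prove the same bound for $[u(t),v(t)]_q$.

(i) By \eqref{div}, $z\cdot\nabla(\Gamma*v)=N*D_zv$. For smooth $u$, $D_zu$ is an average of translates of $z\cdot\nabla u$. Jensen's inequality therefore gives, with no loss in the constants,
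\[
F(\Gamma*v)\le F_\ep(v),\qquad F_\ep(\Gamma*u)\le F(u).
\]
Since $[u,v]_2^2=\norm u_2^2+\norm v_2^2-2\pds u{\Gamma*v}$, the subgradient inequalities yield
\begin{align*}
\frac12\frac d{dt}[u,v]_2^2&=\pds{u_t}{u-\Gamma*v}+\pds{v_t}{v-\Gamma*u}\\
&\le F(\Gamma*v)-F(u)+F_\ep(\Gamma*u)-F_\ep(v)+[\phi,\phi]_2[u,v]_2\le[\phi,\phi]_2[u,v]_2 .
\end{align*}
This proves (i).

(ii) Let $\Phi$ be smooth and convex with $\Phi''\le1/\kappa$. We show that
\[
\mathcal H(u,v)=\iint\Gamma(y)\Phi(u(x+y)-v(x))\,dx\,dy
\]
is nonincreasing along the two flows. The claim then follows by approximating $|\cdot|^q$ from below. The partial gradients of $\mathcal H$ are
\[
W(x)=\int\Gamma(y)\Phi'(u(x)-v(x-y))\,dy,\qquad Z(x)=-\int\Gamma(y)\Phi'(u(x+y)-v(x))\,dy .
\]
It is enough to prove that
\begin{equation}\label{TV}
F(u-\kappa W)+F_\ep(v-\kappa Z)\le F(u)+F_\ep(v).
\end{equation}
Indeed, \eqref{TV} implies $\pds\xi W+\pds{\xi'}Z\ge0$ for all $\xi\in\partial F(u)$ and $\xi'\in\partial F_\ep(v)$. By mollification and lower semicontinuity, we may assume in \eqref{TV} that $u$ and $v$ are smooth.

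Fix $z$. Write $\partial=h\cdot\nabla$ and $\delta_hv=v(\cdot+h)-v$, and define
\begin{gather*}
G(x,y)=\Phi'(u(x)-v(y))-\Phi'(u(x)-v(y+h)),\qquad H(x,y)=\Phi''(u(x)-v(y))\,|\partial u(x)|,\\
A(x)=\int\Gamma(y)\Phi''(u(x)-v(x-y))\,dy,\qquad I=\iint N(m)|G(y+m,y)|\,dm\,dy .
\end{gather*}
By \eqref{div}, $\partial W(x)=A(x)\partial u(x)-\int N(m)G(x,x-m)\,dm$. As $0\le\kappa A\le1$,
\begin{equation}\label{TV1}
\int|\partial(u-\kappa W)|\le\int|\partial u|-\kappa\int A|\partial u|+\kappa I .
\end{equation}
Again by \eqref{div},
\[
\delta_hZ(y)=\int\!\!\int_0^1N(m)\Big(\Phi'\big(u(y+m-rh)-v(y)\big)-\Phi'\big(u(y+h+m-rh)-v(y+h)\big)\Big)dr\,dm .
\]
In both terms, move the argument of $u$ to $y+m$ along the direction $h$. This gives $\delta_hZ(y)=\int N(m)G(y+m,y)\,dm+E(y)$, where
\[
|E(y)|\le\int\!\!\int_0^1N(m)\Big(\int_0^rH(y+m-r'h,y)\,dr'+\int_r^1H(y+h+m-r'h,y+h)\,dr'\Big)dr\,dm .
\]
Integrate in $y$, shifting $y$ by $h$ in the last term. The two inner integrals merge into one over $[0,1]$, and \eqref{div} gives $\int|E|\le\int A|\partial u|$. Now $G(x,y)$ has the sign of $\delta_hv(y)$, and $\kappa|G(x,y)|\le|\delta_hv(y)|$. Hence
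\begin{equation}\label{TV2}
\int|\delta_h(v-\kappa Z)|\le\int|\delta_hv|-\kappa I+\kappa\int A|\partial u| .
\end{equation}
Adding \eqref{TV1} and \eqref{TV2} and integrating against $\nu$ proves \eqref{TV}.
\end{proof}

\begin{rem}
Since $\mathcal H$ is convex, it does not increase under simultaneous backward Euler steps either. So (ii) also holds for the minimizers of the local and nonlocal Rudin--Osher--Fatemi problems, whatever the regularization parameter.
\end{rem}

\appendix
\section{Proof of Theorem~\ref{th:reg}}\label{app:reg}

For $w_0\in H^1(\Om)$ and $\tau>0$, let $w$ minimize $F+\frac1{2\tau}\norm{\cdot-w_0}_\varrho^2$. It satisfies \eqref{weak} with $\Delta_pw=(w-w_0)/\tau$. We show that $w$ is admissible and that, for a large constant $\Lambda$ and some $c>0$,
\begin{equation}\label{resolv}
\mathcal N(w)+c\tau\norm{V(\nabla w)}_{H^1}^2\le\mathcal N(w_0),\qquad\mathcal N(w):=\norm{\nabla w}_2^2+\Lambda\norm w_\varrho^2 .
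\end{equation}

First take $w_0$ smooth, and replace $|\nabla w|^p$ in $F$ by $(\kappa^2+|\nabla w|^2)^{p/2}$ with $\kappa>0$. The minimizer is bounded by the maximum principle. It is in $C^{1,\beta}(\overline\Om)$ for some $\beta>0$ by Lieberman's theorem on bounded solutions of conormal problems \cite[Theorem~2]{Li}. The equation being nondegenerate, $w$ is then smooth on $\overline\Om$ by Schauder theory.

Let $a=(\kappa^2+|\nabla w|^2)^{(p-2)/2}$, $A=a\nabla w$, $B=\varrho\nabla w$ and $W=a^{1/2}\nabla w$. The equation is
\begin{equation}\label{ell}
(w-w_0)/\tau=\varrho\dv A+2\nabla\varrho\cdot A,\qquad\partial_\nn w=0\ \text{ on }\partial\Om .
\end{equation}
As $A$ and $B$ are tangent to $\partial\Om$, two integrations by parts give (cf.\ \cite[Ch.~3]{Gr})
\[
\int_\Om\dv A\dv B=\sum_{i,j}\int_\Om\partial_jA_i\,\partial_iB_j+\int_{\partial\Om}B\cdot(A\cdot\nabla)\nn .
\]
Furthermore, $\sum_{i,j}\partial_jA_i\,\partial_{ij}w\ge\min(1,p-1)\,a|\nabla^2w|^2\gtrsim|\nabla W|^2$. All terms containing $\nabla\varrho$ are $O(a|\nabla^2w||\nabla w|+|W|^2)$. Multiplying \eqref{ell} by $-\Delta w$ and using Young's inequality, we obtain
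\[
\frac{\norm{\nabla w}_2^2-\norm{\nabla w_0}_2^2}{2\tau}+c\norm{\nabla W}_2^2\lesssim\norm W_2^2+\norm W_{L^2(\partial\Om)}^2 .
\]
The boundary term is absorbed by the trace inequality $\norm W_{L^2(\partial\Om)}^2\lesssim\norm W_2\norm W_{H^1}$. Multiplying \eqref{ell} by $\varrho w$ gives $\norm w_\varrho^2+2\tau\int\varrho^2|W|^2\le\norm{w_0}_\varrho^2$. Together, these prove \eqref{resolv} with $W$ in place of $V(\nabla w)$, uniformly in $\kappa$.

Now let $\kappa\to0$, and let the smooth data converge in $H^1$ to a given $w_0$. The regularized minimizers form a minimizing sequence for the original problem. By uniform convexity, they converge in $L^2$ and their gradients converge in $L^p$. Thus $W$ converges weakly in $H^1$ to $V(\nabla w)$. Both \eqref{resolv} and the condition $W\cdot\nn=0$ pass to the limit.

Subtracting a constant from $g$, we may assume that $\mathcal N(g)\lesssim\norm{\nabla g}_2^2$. Iterating \eqref{resolv} proves the discrete statement.

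Finally, let $u^\tau$ be the piecewise constant interpolation of the iterates with step $\tau=T/j$, $j\in\mathbb N$. As $j\to\infty$, it converges to $u$ in $L^2$, uniformly on $[0,T]$. Testing the scheme with $u^h$ and using \eqref{flow}, we get
\[
\limsup_{j\to\infty}\,2p\int_0^TF(u^\tau)\,dt\le\norm g_\varrho^2-\norm{u(T)}_\varrho^2=2p\int_0^TF(u)\,dt .
\]
Hence $\nabla u^\tau\to\nabla u$ in $L^p(\Om\times]0,T[)$. It follows that $V(\nabla u^\tau)$ converges to $V(\nabla u)$ weakly in $L^2(0,T;H^1)$. The bounds and the boundary condition pass to the limit, and $T$ is arbitrary.\qed

\section{Proof of Lemma~\ref{lem:ker}}\label{app:ker}

Let $M=q+d+1$ and $w(x)=(1+|x|)^{-M}$, so that $w(x-y)\le(1+|y|)^Mw(x)$. Let $\mathcal X$ be the Banach space of real continuous functions $\gamma$ whose Fourier transform is supported in the closed unit ball and for which $\norm\gamma=\sup|\gamma|/w$ is finite.

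Fix a Schwartz function $\chi$ whose Fourier transform equals $1$ on that ball. Every $\gamma\in\mathcal X$ satisfies $\gamma=\chi*\gamma$. Therefore $\norm{\gamma(\cdot+h)-\gamma}\le C|h|\norm\gamma$ for $|h|\le1$. The operator $\mathcal M_h\gamma=\int_0^1\gamma(\cdot+rh)\,dr$ is thus invertible on $\mathcal X$ for small $|h|$, with $\norm{\mathcal M_h^{-1}-\mathrm{Id}}\le2C|h|$.

Take a nonzero real even Schwartz function $\eta$ whose Fourier transform is supported in the ball of radius $1/2$, and let $\Gamma_0=\eta^2*w$. Then $\Gamma_0\in\mathcal X$ is smooth and even, and $\Gamma_0\ge cw$ for some $c>0$. Consequently, there is $h_0>0$ such that $\mathcal M_h^{-1}\Gamma_0\ge0$ for $|h|\le h_0$. This function has the same integral as $\Gamma_0$. Dilating by $1/h_0$ and normalizing gives $\Gamma$ and $N_z$.\qed

\end{document}
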